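\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\ts}{\widetilde{\sigma}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[A sharp threshold for unbounded growth]{A sharp threshold for unbounded growth in a free boundary tumor model with angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the Byrne--Chaplain tumor model with time-dependent nutrient diffusion, surface tension, and Robin or Dirichlet nutrient supply. Let $\mu$ be the proliferation rate and $\ts$ the nutrient level needed for proliferation. We show that $\mu_c=(1-\sqrt{\ts})^{-2}$ is the exact threshold for growth in bulk, whatever the strength of the vasculature. For $\mu<\mu_c$ all radial tumors are bounded, and an expanding tumor of any shape keeps, on average, a fixed fraction of its volume near its boundary. For $\mu\ge\mu_c$ every smooth strictly star-shaped tumor, if large enough and well nourished, generates a global classical solution. No symmetry or closeness to a ball is assumed. This solution grows exponentially at an explicit rate and becomes round. For weak vasculature, the stationary solution attracts all radial solutions if and only if $\mu<\mu_c$, and $\mu_c$ lies strictly below the threshold of local stability.
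\end{abstract}

\maketitle

\section{Introduction}

Free boundary problems have served as models of solid tumors for about fifty years. They couple the diffusion of a nutrient with the mass balance of the cells. The first thing one asks of such a model is whether the tumor becomes dormant or grows without bound.

We take up this question for the model of Byrne and Chaplain \cite{BC}, with the boundary condition introduced by Friedman and Lam \cite{FL}. The tumor occupies a bounded domain $\Omega(t)\subset\mathbb R^3$ with boundary $\Gamma(t)$. The nutrient concentration $\sigma$ and the pressure $p$ satisfy
\begin{align}
\sigma_t&=\Delta\sigma-\sigma &&\text{in }\Omega(t),\label{e1}\\
-\Delta p&=\mu(\sigma-\ts) &&\text{in }\Omega(t),\label{e2}\\
\dn\sigma+\beta(\sigma-1)&=0 &&\text{on }\Gamma(t),\label{e3}\\
p=\gamma\kappa,\qquad V_n&=-\dn p &&\text{on }\Gamma(t).\label{e4}
\end{align}
Here $\bn$ is the outward normal, $\kappa$ is the mean curvature ($1/R$ on a sphere of radius $R$), and $V_n$ is the normal velocity. The constant $\mu>0$ is the proliferation rate, and cells multiply where $\sigma$ exceeds $\ts\in(0,1)$. The constant $\beta\in(0,\infty]$ describes the vasculature; for $\beta=\infty$, \eqref{e3} means $\sigma=1$. We set $\gamma=1$, since any other $\gamma>0$ only changes constants. The data $\Omega(0)$ and $\sigma|_{t=0}=\sigma_0$ are given, with $0\le\sigma_0\le1$.

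The problem has a unique radial stationary solution $(\sigma_S,p_S,R_S)$, and the dynamics near it are well understood. For $\beta=\infty$, Bazaliy and Friedman \cite{BF} proved its stability for small $\mu$, and Friedman and Hu \cite{FH1,FH2} found the value $\mu^\ast$ at which stability is lost; see also \cite{CE}. For $\beta<\infty$, Huang, Zhang and Hu determined the linear threshold $\mu^\ast$ in \cite{HZH2}. In \cite{HZH3} they proved nonlinear stability, up to translations, for $\mu<\mu^\ast$. All these theorems concern small perturbations.

Large solutions of \eqref{e1}--\eqref{e4} have been studied under radial symmetry, by Friedman and Reitich \cite{FR} for $\beta=\infty$ and by Friedman and Lam \cite{FL} for $\beta<\infty$. These authors proved global stability for sufficiently small $\mu$. They also gave sufficient conditions for boundedness, and other sufficient conditions for the existence of exponentially growing solutions. A similar pair of regimes was recently found for a radial model with drift \cite{DPSV}. To our knowledge, the dividing value of $\mu$ has not been identified, and no global theory is available for growing non-radial solutions. We therefore ask: {\em For exactly which $\mu$ can the tumor escape dormancy by growing in bulk, what happens then without symmetry, and does $\mu<\mu^\ast$ rule this out?}

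The answer is governed by the polynomial
\begin{equation}\label{q}
q(m)=\mu(1-m)(m-\ts)-m .
\end{equation}
The maximum of $(1-m)(m-\ts)/m$ on $(0,1]$ is $(1-\sqrt{\ts})^2$. Hence $q<0$ on $[0,1]$ if and only if
\begin{equation}\label{muc}
\mu<\mu_c:=\frac1{(1-\sqrt{\ts})^2}.
\end{equation}
For $\mu\ge\mu_c$, $q$ has roots $\ts<m_-\le m_+<1$, and we put
\begin{equation}\label{lam}
\lambda=\mu(m_+-\ts)=\tfrac12\Big[\mu(1-\ts)-1+\sqrt{(\mu(1-\ts)-1)^2-4\mu\ts}\,\Big].
\end{equation}
In this range we consider the following initial data. Fix $\alpha\in(0,1)$, an arbitrary $A\ge1$, and $m_0\in(m_-,1]$. Let $D=\{|y|<\rho_0(y/|y|)\}$ have volume $4\pi/3$, and assume
\begin{gather}
\Omega(0)=LD,\qquad \rho_0\ge 1/A,\qquad \|\rho_0\|_{C^{3+\alpha}(S^2)}\le A,\qquad L\ge1/\delta,\label{d1}\\
\Big|\fint_{\Omega(0)}(\sigma_0-m_0)h\Big|\le\delta\sup_{\Omega(0)}|h|\qquad\text{for all bounded harmonic $h$ in }\Omega(0),\label{d2}
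\end{gather}
where $\delta$ is small and $\fint$ denotes the average. Condition \eqref{d2} holds if $\fint|\sigma_0-m_0|\le\delta$, for instance if $\sigma_0\equiv m_0=1$. It also holds for every radial $\sigma_0$ with mean $m_0$ on a ball. We prove the following.

\begin{itemize}
\item[(I)] For $\mu<\mu_c$, every radial solution satisfies $R(t)\le C(1+R(0)e^{-ct})$. An expanding solution of arbitrary shape keeps, on average, a fixed fraction of its volume within distance $1$ of its boundary (Theorems \ref{tbd} and \ref{tthin}).
\item[(II)] For $\mu\ge\mu_c$, the data \eqref{d1}--\eqref{d2} generate a global classical solution. Its volume is asymptotic to $Ce^{\lambda t}$, or to $Cte^{\lambda t}$ if $\mu=\mu_c$. After normalization of the volume, $\Omega(t)$ converges exponentially to the unit ball, and $\sigma$ converges to $|y|^{3/\lambda}$. This is our main result (Theorem \ref{tmain}).
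\item[(III)] For small $\beta$, the stationary solution attracts all radial solutions if and only if $\mu<\mu_c$. Moreover $\mu_c<\mu^\ast$, so the theorem of \cite{HZH3} has no global version (Theorems \ref{tglob}, \ref{tstar} and \ref{tequiv}).
\end{itemize}

The main difficulty lies in (II). Surface tension destroys the comparison principle, the source in \eqref{e2} changes sign, and on the scale of the tumor both diffusion and surface tension tend to zero. We prove a Schauder estimate for the free boundary which is uniform in the surface tension and uses only $0\le\sigma\le1$. Its hypotheses are then recovered from the averages of $h$ and $\sigma h$, with $h$ harmonic. These averages solve a closed system of ODEs up to integrable errors, and they determine the shape through an obstacle problem.

Several ingredients have precedents. The balance between total nutrient and volume is used in \cite{FR,FL}. Harmonic moments go back to Richardson \cite{Ri}. Jacobs, Kim and Tong \cite{JKT} used their conservation to reduce a tumor model without diffusion, cell death or surface tension to a Hele-Shaw flow; theirs is the closest precedent for (II). Hele-Shaw flow with injection is treated for star-shaped data without surface tension in \cite{CJK,Li}, and for nearly circular data with surface tension in \cite{CCS}. Short-time Sobolev estimates uniform in the surface tension appear in \cite{FN}.

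Section 2 collects known results. Sections 3 and 4 deal with $\mu<\mu_c$. We prove the uniform Schauder estimate in Section 5, study the moments in Section 6, and identify the possible shapes in Section 7. Section 8 combines these to prove the main theorem.

\section{Preliminaries}

We write $\|\cdot\|_s$ for the $C^s$ norm in the space variables. Solutions are always understood in the sense of the following local theorem; see \cite{CF,FH2} and \cite[Theorem 2.1]{HZH3}.

\begin{thm}\label{tloc}
Let $\Gamma(0)\in C^{4+\alpha}$, and let $\sigma_0\in C^{1+\alpha}(\overline{\Omega(0)})$ satisfy \eqref{e3}. Then \eqref{e1}--\eqref{e4} has a unique solution on some interval $[0,T]$, with $\Gamma\in C^{4+\alpha,1+\alpha/3}$, $p\in C^{2+\alpha,\alpha/3}$ and $\sigma\in C^{1+\alpha,(1+\alpha)/2}$. For $t>0$, $\sigma\in C^{2+2\alpha/3,1+\alpha/3}$.
\end{thm}

The proof is by contraction, and $T$ is bounded below in terms of these norms of the data and the width of a tubular neighborhood of $\Gamma(0)$. Radial solutions are global \cite{FR,FL}. The maximum principle gives $0\le\sigma\le1$. For any solution we define $R$, $m$ and $g$ by
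\[
|\Omega(t)|=\tfrac{4\pi}3R(t)^3,\qquad m(t)=\fint_{\Omega(t)}\sigma,\qquad g(t)=\mu(m(t)-\ts).
\]
By \eqref{e2} and \eqref{e4},
\begin{equation}\label{vol}
|\Omega|'=g|\Omega|,\qquad R'=gR/3,\qquad |g|\le\mu .
\end{equation}
Integrating \eqref{e1} over $\Omega(t)$ then gives
\begin{equation}\label{meq}
m'=q(m)+\frac1{|\Omega|}\int_\Gamma\big[\dn\sigma-(1-\sigma)V_n\big].
\end{equation}

As in \cite{FH1}, let $P_n(\xi)=I_{n+3/2}(\xi)/(\xi I_{n+1/2}(\xi))$. If $j_{n,l}$ are the positive zeros of $J_{n+1/2}$, then
\begin{equation}\label{Pn}
P_n(\xi)=\sum_{l\ge1}\frac2{\xi^2+j_{n,l}^2},\qquad \frac1{P_n(\xi)}=2n+3+\xi^2P_{n+1}(\xi),\qquad P_0(\xi)=\frac{\coth\xi}\xi-\frac1{\xi^2}.
\end{equation}
For $\beta<\infty$, the radius $R_S$ is the root of $\overline m(R)=\ts$, where
\begin{equation}\label{mbar}
\frac1{\overline m(R)}=\frac1{3P_0(R)}+\frac R{3\beta}.
\end{equation}
The function $\overline m$ decreases strictly from $1$ to $0$. By \cite{HZH2}, for $\mu>\mu^\ast$ one of the functions
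\begin{equation}\label{hn}
h_n(s)=\frac3{\mu\ts R}\Big[s+\frac{n(n-1)(n+2)}{2R^3}\Big]-RP_1(R)+\frac{R^2P_1(R)+1+\beta R}{\mathcal D_n(s)},\qquad n\ge0,
\end{equation}
has a zero in $\re s>0$. Here $R=R_S$ and $\mathcal D_n(s)=(s+1)R+(\frac nR+\beta)/P_n(\sqrt{s+1}R)$.

We use interpolation in H\"older spaces and the tame estimates \cite[Appendix A]{Ho}
\begin{equation}\label{tame}
\begin{gathered}
\|uw\|_s\le C(\|u\|_0\|w\|_s+\|u\|_s\|w\|_0),\qquad \|J(u)\|_s\le C\|u\|_s,\\
\|u\circ\Phi\|_s\le C(\|u\|_s+\|\nabla u\|_0\|\Phi\|_s),\qquad \|\Phi^{-1}\|_s\le C\|\Phi\|_s .
\end{gathered}
\end{equation}
In the second estimate $J$ is smooth, $J(0)=0$, and $C$ depends on $\|u\|_0$. In the last two $s\ge1$, and $C$ depends on $C^1$ bounds for the diffeomorphism $\Phi$ and its inverse.

Finally, we need a consequence of Caffarelli's thickness criterion \cite{Ca}.

\begin{thm}\label{tcaf}
There is $\nu_0\in(0,1)$ with the following property. Let $U\ge0$ solve $\Delta U=\chi_{\{U>0\}}$ in $B_r(y)$, with $y\in\partial\{U>0\}$. Suppose $U$ vanishes on an open cone with vertex $y$. Then $\partial\{U>0\}$ is a $C^{1+\nu_0}$ graph in a ball $B_{r'}(y)$. The radius $r'$ and the norm of the graph depend only on $r$ and the opening of the cone.
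\end{thm}

We fix $\nu=\min\{\nu_0,\alpha/2\}$.

\section{Boundedness for $\mu<\mu_c$}

Let $\ell(t)$ be the fraction of the volume of $\Omega(t)$ lying within distance $1$ of $\Gamma(t)$. We remove the boundary term in \eqref{meq} by a cutoff. Let $\phi$ be smooth and nondecreasing, with $\phi=0$ on $[0,\frac12]$ and $\phi=1$ on $[\frac34,\infty)$. Let $\zeta(\cdot,t)$ be the convolution of $\phi(\dist(\cdot,\Omega(t)^c))$ with a fixed mollifier supported in $B_{1/4}$, and put
\[
\widehat m=1-\fint_{\Omega(t)}(1-\sigma)\zeta,\qquad\text{so that}\qquad m\le\widehat m\le\min\{1,m+\ell\}.
\]
In this section constants depend only on $\mu$ and $\ts$.

\begin{lem}\label{lhat}
For any solution and almost every $t$,
\[
\widehat m'\le q(\widehat m)+C\ell+\fint_{\Omega(t)}(\zeta_t)_- .
\]
\end{lem}
\begin{proof}
The function $\zeta$ is locally Lipschitz in $t$ and has compact support in $\Omega(t)$. It equals $1$ at distance at least $1$ from $\Gamma(t)$, and $|\Delta\zeta|\le C$. By \eqref{e1},
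\[
\frac d{dt}\int(1-\sigma)\zeta=\int\sigma\zeta+\int(1-\sigma)(\Delta\zeta+\zeta_t)\ge(m-C\ell)|\Omega|-\int(\zeta_t)_- .
\]
By \eqref{vol}, $\widehat m'\le g(1-\widehat m)-m+C\ell+\fint(\zeta_t)_-$. Now use $m\le\widehat m\le m+\ell$.
\end{proof}

\begin{thm}\label{tbd}
Let $\mu<\mu_c$ and $0<\beta\le\infty$. Every radial solution satisfies
\[
R(t)\le C\big(1+R(0)e^{-ct}\big),\qquad t\ge0 .
\]
\end{thm}
\begin{proof}
Choose $a>0$ with $q\le-4a$ on $[0,1]$. For a ball, $\ell\le3/R$ and
\[
\int(\zeta_t)_-\le(R')_-\int_{B_R}\phi'(R-|x|)\,dx\le4\pi R^2(R')_-=g_-|\Omega| .
\]
Lemma \ref{lhat} gives $\widehat m'\le-4a+\mu(\ts-\widehat m)_++C/R$. Hence there is $R_1$ such that $\widehat m'\le-2a$ whenever $R\ge R_1$ and $\widehat m\ge\ts-a/\mu$.

Suppose $R\ge R_1$ on $[t_0,t]$. Then $m\le\widehat m\le\ts-a/\mu$, and so $g\le-a$, on $[t_0+\frac1{2a},t]$. By \eqref{vol}, $R(t)\le CR(t_0)e^{-a(t-t_0)/3}$. For the smallest such $t_0$, either $t_0=0$ or $R(t_0)=R_1$.
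\end{proof}

\begin{thm}\label{tthin}
Let $\mu<\mu_c$ and $0<\beta\le\infty$. If a solution of arbitrary shape has $V_n\ge0$ for $t_1\le t\le t_2$, then
\[
\int_{t_1}^{t_2}\ell(t)\,dt\ge c(t_2-t_1)-C .
\]
\end{thm}
\begin{proof}
Now $\zeta_t\ge0$, so $\widehat m'\le-4a+C\ell$. Integrate and use $0\le\widehat m\le1$.
\end{proof}

\begin{rem}
Condition \eqref{e3} was used only through $0\le\sigma\le1$. Both theorems therefore hold for an arbitrary time-dependent $\beta(t)\ge0$, as in \cite{FL}.
\end{rem}

\section{Global stability for small $\beta$}

\begin{thm}\label{tglob}
There is $\beta_0=\beta_0(\ts)>0$ such that, for $0<\beta\le\beta_0$ and all $\mu<\mu_c$, every radial solution converges to the stationary one. That is, $R(t)\to R_S$, and $\sigma(R(t)y,t)\to\sigma_S(R_Sy)$ uniformly for $|y|\le1$.
\end{thm}
\begin{proof}
{\it Step 1: a Lyapunov functional.} The function $\Sigma(y,t)=\sigma(Ry,t)$ satisfies
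\begin{equation}\label{Sig}
\Sigma_t=R^{-2}\Delta\Sigma-\Sigma+\tfrac g3\,y\cdot\nabla\Sigma
\end{equation}
in $B_1$, with $\dn\Sigma=\beta R(1-\Sigma)$ on $\partial B_1$. Put $S_R(y)=\sinh(R|y|)/(|y|\sinh R)$ and
\[
W_R=1-(1-\ts)\frac{P_0(R)+\beta(1-S_R)/R}{P_0(R)+\beta(1-3P_0(R))/R},\qquad F(R)=\frac{\overline m(R)-\ts}{1-\overline m(R)} .
\]
Since $\fint S_R=3P_0$ and $\dn S_R=R^2P_0$, we have
\[
R^{-2}\Delta W_R-W_R=F(R),\qquad \dn W_R=\beta R(1-W_R),\qquad \fint_{B_1}W_R=\ts .
\]
The function $W_R$ is smooth in $(y,R,\beta)\in\overline B_1\times[0,1]^2$ and equals $\ts$ at $R=0$. Setting $\Theta=y\cdot\nabla W_R-R\,\partial_RW_R$, we get $|W_R-\ts|+|\Theta|\le C_0R$ on this set.

The difference $u=\Sigma-W_R$ has mean $g/\mu$ and solves
\begin{equation}\label{ueq}
u_t=R^{-2}\Delta u-u+F(R)+\tfrac g3(y\cdot\nabla u+\Theta),\qquad \dn u=-\beta Ru .
\end{equation}
Write $\|u\|^2=\fint_{B_1}u^2$, let $u_b$ be the boundary value of $u$, and define
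\[
\mathcal L=\tfrac12\|u\|^2+\Phi(R),\qquad \Phi(R)=-\frac3\mu\int_{R_S}^RF(s)\frac{ds}s .
\]
The function $\Phi\ge0$ is strictly monotone on each side of $R_S$, and $\Phi\to\infty$ as $R\to0$. Since $\frac d{dt}\Phi(R)=-F(R)\fint u$,
\[
\mathcal L'=-R^{-2}\|\nabla u\|^2-\frac{3\beta}Ru_b^2-\|u\|^2+\frac g3\fint(y\cdot\nabla u+\Theta)u .
\]
As $|g|\le\mu_c\min\{1,\|u\|\}$, the last term is at most $\frac{\mu_c}3(\|\nabla u\|\|u\|+C_0R\|u\|^2)$. Thus there is $r_\ast=r_\ast(\ts)\in(0,1]$ such that, for $\beta\le1$,
\begin{equation}\label{Lyap}
|u|\le2\quad\text{and}\quad\mathcal L'\le-\frac12\|u\|^2-\frac{3\beta}Ru_b^2\qquad\text{whenever }R\le r_\ast .
\end{equation}

{\it Step 2: the radius eventually stays below $r_\ast$.} Let $R_0=24\beta/\ts$, and let $\sigma_b\in[0,1]$ be the boundary value of $\sigma$. By \eqref{meq},
\[
m'=q(m)+(1-\sigma_b)\Big(\frac{3\beta}R-g\Big)\le\max\Big\{q(m),\ \frac{3\beta}R-m(1+g)\Big\}.
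\]
Let $\eta=\min\{\ts/2,1/(2\mu)\}$. If $R\ge R_0$ and $m\ge\ts-\eta$, the right side is at most $\max\{\max_{[0,1]}q,-\ts/8\}<0$. If $R\ge R_0$ held for all time, we would eventually have $g\le-\mu\eta$, contradicting \eqref{vol}. So $R(t_0)<R_0$ for some $t_0$.

By \eqref{mbar}, $F\le-\ts/2$ on $[R_0,\infty)$. During any later excursion of $R$ above $R_0$, and as long as $R\le r_\ast$, \eqref{Lyap} gives
\[
\frac{3\ts}{2\mu}\ln\frac R{R_0}\le\Phi(R)-\Phi(R_0)\le2 .
\]
Choose $\beta_0\le1$ with $24\beta_0\ts^{-1}e^{4\mu_c/(3\ts)}<r_\ast$. Then $R<r_\ast$ for all $t\ge t_0$.

{\it Step 3: convergence.} By \eqref{Lyap}, $\mathcal L$ converges, $R$ is bounded away from $0$, and $\|u\|^2+u_b^2$ is integrable on $(t_0,\infty)$. The function $\frac12\|u\|^2=\mathcal L-\Phi(R)$ is uniformly continuous, so it tends to $0$. Hence $\Phi(R)$ converges, and $R$ has a limit $R_\infty$. Integrate \eqref{ueq} over $B_1\times(t,t+1)$, using $\fint y\cdot\nabla u=3(u_b-\fint u)$, and let $t\to\infty$. This gives $F(R_\infty)=0$, so $R_\infty=R_S$. Parabolic regularity for \eqref{Sig} turns the $L^2$ convergence $\Sigma\to W_{R_S}=\sigma_S(R_S\,\cdot)$ into uniform convergence.
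\end{proof}

\begin{thm}\label{tstar}
For fixed $\ts$, $\mu^\ast\to\infty$ as $\beta\to0$. In particular, $\mu_c<\mu^\ast$ for small $\beta$.
\end{thm}
\begin{proof}
Fix $\mu$. It suffices to show that for small $\beta$ no $h_n$ vanishes in $\re s>0$. By \eqref{mbar}, $R=R_S\to0$ and $3\beta/R\to\ts/(1-\ts)$. The equation $h_n(s)=0$ reads
\[
s+\frac{n(n-1)(n+2)}{2R^3}=k_n(s):=\frac{\mu\ts R}3\Big[RP_1(R)-\frac{R^2P_1(R)+1+\beta R}{\mathcal D_n(s)}\Big].
\]
Let $\re s>-1$ and $\xi^2=(s+1)R^2$. By \eqref{Pn}, $\re(\xi^2P_{n+1}(\xi))\ge0$, so
\[
\re\mathcal D_n(s)\ge R\re(s+1)+(2n+3)(n/R+\beta).
\]
Hence $|k_n|\le CR^2$ in $\re s>-1$, uniformly in $n\ge1$. This excludes zeros for $n\ge2$. For $n=1$ we have $k_1(0)=0$, and Cauchy's estimate gives $|k_1(s)|\le CR^2|s|<|s|$ in $\re s>0$.

For $n=0$, $k_0$ is bounded in $\re s\ge0$ uniformly in $\beta\le1$. It converges there, locally uniformly, to $-\frac{\mu\ts}3(s+\frac1{1-\ts})^{-1}$. Zeros of $h_0$ in $\re s>0$ would therefore accumulate at a root of $s^2+\frac s{1-\ts}+\frac{\mu\ts}3$. Both of these roots have negative real part.
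\end{proof}

\section{The Rescaled Problem}

Suppose that $\Omega(t)=\{|x|<R(t)\rho(\omega,t)\}$, where $\omega=x/|x|$. We rescale by setting
\[
G(t)=\frac{\Omega(t)}{R(t)},\quad \Sigma(y,t)=\sigma(Ry,t),\quad \Pi(y,t)=\frac{p(Ry,t)}{R^2},\quad v=\frac{V_n}R,\quad \varepsilon=R^{-3}.
\]
With $\kappa$ now the mean curvature of $\partial G$,
\begin{equation}\label{resc}
-\Delta\Pi=\mu(\Sigma-\ts)\ \text{ in }G,\qquad \Pi=\varepsilon\kappa,\quad v=-\dn\Pi\ \text{ on }\partial G,\qquad (R\rho)_t=\frac{Rv}{\omega\cdot\bn}.
\end{equation}
For $K\ge1$ we introduce the a priori hypothesis
\[
(\mathrm H_K)\qquad\qquad \rho\ge\frac1K,\qquad \|\rho\|_{1+\nu}\le K,\qquad v\ge\frac1K,\qquad \varepsilon\|\rho\|_{3+\nu}\le r_K ,
\]
where $r_K\in(0,1]$ will be fixed in Lemma \ref{lsch}. Since $\max\rho\ge1$, it implies $\varepsilon\le1$. By \eqref{tame}, the $C^{1+\nu}$ estimate for the Dirichlet problem \cite[Theorem 8.33]{GT}, and interpolation, it also implies
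\begin{equation}\label{low}
\|\varepsilon\kappa\|_{1+\nu}\le Cr_K,\qquad \|\Pi\|_{1+\nu}+\|\rho_t\|_0\le C,\qquad \|\rho\|_2\le CR^{3/2}.
\end{equation}
Here $C$ depends on $K$ but not on $r_K$.

\begin{lem}\label{lsch}
For each $K$ there are $r_K$ and $C_K$ such that the following holds. If a solution satisfies $(\mathrm H_K)$ on $[0,T]$, and $k\in\{1,2\}$, then
\[
N:=\sup_{[0,T]}\big(\|\rho\|_{k+\alpha}+\varepsilon\|\rho\|_{k+2+\alpha}+\|\Pi\|_{k+\alpha}\big)\le C_KM,
\]
where $M=\|\rho_0\|_{k+2+\alpha}+\sup_{[0,T]}\|\Sigma\|_{k-1}$. The constants do not depend on $T$ or on $R(0)$.
\end{lem}
\begin{proof}
By Theorem \ref{tloc}, $N<\infty$; also $M\ge1$. Write $r=r_K$, assumed small, and $\eta=r^{\nu/2}$. Constants $C,c$ do not depend on $r$, whereas $C_r$ may.

{\it Step 1: local coordinates.} Fix $t_0\in[0,T]$ and $x_0\in\Gamma(t_0)$, and write $R_0=R(t_0)$. Rotate the axes so that $\bn(x_0)=e_3$, and put
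\[
\widetilde p(z,s)=\frac{p(x_0+rR_0z,\,t_0+rs)}{rR_0^2},\qquad s_1:=\max\{-1,-t_0/r\}\le s\le0 .
\]
By \eqref{low} and interpolation, $\nabla\rho$ is H\"older continuous in $t$ with exponent $\nu/2$. Hence, near $z=0$, the tumor is the region below a graph $z_3=f(z',s)$, $|z'|\le3$, with $|f|\le C$ and $|\nabla f|\le C\eta$.

Let $a(s)$ be the value of $V_n/R_0$ at the point $(0,f(0,s))$, so that $c\le a\le C$. Define
\[
Q(z,s)=\widetilde p\big(z',z_3+f(z',s),s\big)+a(s)\big(z_3+f(z',s)\big),\qquad |z|\le3,\ z_3\le0 .
\]
On $\partial G$ we have $|\nabla\Pi+v\bn|\le Cr$, and $\nabla\Pi$ is bounded in $C^\nu$. Therefore $|\nabla Q|\le C\eta$. Put
\[
\mathbf F=\big(-\partial_3Q\,\nabla f,\ |\nabla f|^2\partial_3Q-\nabla f\cdot\nabla'Q\big),\qquad J(\xi)=\xi-\frac\xi{\sqrt{1+|\xi|^2}},\qquad \gamma_0=\frac{\varepsilon(t_0)}{2r^2}.
\]
Equations \eqref{e2} and \eqref{e4} become
\begin{equation}\label{flat}
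\begin{aligned}
-\Delta Q&=\dv\mathbf F+r\mu(\sigma-\ts)&&\text{for }z_3<0,\\
Q&=af-\gamma_0\Delta f+\gamma_0\dv J(\nabla f)&&\text{for }z_3=0,\\
f_s&=a-\partial_3Q-\mathbf F_3&&\text{for }z_3=0 .
\end{aligned}
\end{equation}

{\it Step 2: the error terms.} Dilate the angular variables by $1/r$. The change from them to $z'$ is then bi-Lipschitz with constant $C$. By \eqref{tame},
\[
\|f\|_{k+\alpha}+\gamma_0\|f\|_{k+2+\alpha}+\|Q\|_{k+\alpha}\le Cr^{k-1+\alpha}N+C_r .
\]
Set $\mathcal E=\eta r^{k-1+\alpha}N+C_rM$. Both $\mathbf F$ and $J(\nabla f)$ are at least quadratic in $(\nabla f,\nabla Q)=O(\eta)$. Thus \eqref{tame} and interpolation give, for a suitable $C_r$,
\begin{equation}\label{err}
\|\mathbf F\|_{k-1+\alpha}+\gamma_0\|J(\nabla f)\|_{k+1+\alpha}+\|Q\|_k+\|f\|_k+\gamma_0\|f\|_{k+2}\le C\mathcal E .
\end{equation}

Take $\zeta\in C_c^\infty(B_3)$ with $\zeta=1$ on $B_2$, and let $u=\zeta(\cdot,0)f$. By \eqref{flat} and \eqref{err},
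\[
-\Delta(\zeta Q)=\dv(\zeta\mathbf F)+F_0,\qquad \zeta Q|_{z_3=0}=au-\gamma_0\Delta u+\varphi,
\]
where $F_0$ and $\varphi$ have compact support and $\|F_0\|_{k-1}+\|\varphi\|_{k+\alpha}\le C\mathcal E$. Let $Q_0$ be the harmonic extension of $au-\gamma_0\Delta u$ to $z_3<0$. The Schauder estimates in a half space give
\begin{equation}\label{Q0}
\|\nabla(\zeta Q-Q_0)\|_{k-1+\alpha}\le C\mathcal E .
\end{equation}
Let $\Lambda=(-\Delta)^{1/2}$ on $\mathbb R^2$. Then $\partial_3Q_0=a\Lambda u+\gamma_0\Lambda^3u$ on $z_3=0$, and the last equation of \eqref{flat} yields
\begin{equation}\label{lin}
u_s+a(s)\Lambda u+\gamma_0\Lambda^3u=\Xi,\qquad \|\Xi\|_{k-1+\alpha}\le C\mathcal E .
\end{equation}

{\it Step 3: the linear estimate.} Let $u_j$ and $\Xi_j$ be the Littlewood--Paley pieces at frequency $2^j$, $j\ge0$. On such pieces $e^{-\tau\Lambda^l}$, $l=1,3$, has norm at most $Ce^{-c\tau2^{lj}}$ in $L^\infty$. This follows by scaling and integration by parts in the kernel, as in \cite[Lemma 2.4]{BCD}. With $d_j=2^j+\gamma_02^{3j}$, Duhamel's formula gives
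\[
d_j\|u_j(0)\|_0\le Cd_je^{-cd_j|s_1|}\|u_j(s_1)\|_0+C\sup_s\|\Xi_j(s)\|_0 .
\]
Multiply by $2^{j(k-1+\alpha)}$. If $s_1=-1$, the first term on the right is at most $C\|u(s_1)\|_k\le C\mathcal E$. Otherwise $s_1$ corresponds to $t=0$, and that term is at most $C_rM$. The low frequencies are bounded by $C_r$. Enlarging $C_r$ and using \eqref{Q0}, we find at $s=0$
\[
\|u\|_{k+\alpha}+\gamma_0\|u\|_{k+2+\alpha}+\|\zeta Q\|_{k+\alpha}\le C\mathcal E .
\]

{\it Step 4: absorption.} We return to $\rho$ and $\Pi$ by \eqref{tame}. Consider the H\"older quotients of highest order in $N$ at time $t_0$. For pairs of points within $cr$ of $x_0/R_0$, they are at most $Cr^{-(k-1+\alpha)}\mathcal E$. For nearby points away from $\partial G$, interior estimates bound the quotients of $\Pi$ by $C_rM$. All other quotients, and the lower order parts of the norms, are at most
\[
C_r\big(\|\rho\|_k+\varepsilon\|\rho\|_{k+2}+\|\Pi\|_k\big)\le\eta N+C_r .
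\]
Since $t_0$ and $x_0$ are arbitrary, $N\le C\eta N+C_rM$. Choose $r$ so that $C\eta\le\frac12$.
\end{proof}

\section{The Harmonic Moments}

In this section $\mu\ge\mu_c$, the data satisfy \eqref{d1}--\eqref{d2}, and $(\mathrm H_K)$ holds on $[0,T]$. Constants depend on $K,A,m_0$ and the parameters of the model, but not on $T,L,\delta$. We assume $\delta$ is small in terms of the same quantities.

We have $|\Omega|'=\int_\Gamma V_n\ge4\pi R^3/K$. Thus the domains increase, and
\begin{equation}\label{grow}
R(s)\le e^{-(t-s)/K}R(t)\quad\text{for }s\le t,\qquad R(0)=L .
\end{equation}
We first show that the advancing boundary is almost saturated with nutrient. Put
\[
b(t)=\frac1R+\max_{\Gamma(t)}\Big(1-\sigma+\frac{|\dn\sigma|}R\Big).
\]

\begin{lem}\label{lbar}
We have $b(t)\le C(1+t^{-1/2})R^{-1}+Ce^{-c\sqrt L\,t}$. Consequently,
\begin{equation}\label{bint}
\int_0^Te^{t/(2K)}b(t)\,dt\le C\sqrt\delta .
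\end{equation}
\end{lem}
\begin{proof}
Let $d=1-|x|/(R\rho)$, and work in the region $0<d<\frac12$. By \eqref{resc}, $d_t\ge1/(2K^2)=:4c_0$ there. By \eqref{low}, $c_1/R\le|\nabla d|\le C/R$ and $|\Delta d|\le CR^{-1/2}$. Hence $d_t-\Delta d\ge3c_0$. The function $w=1-\sigma$ satisfies $0\le w\le1$ and $w_t-\Delta w\le1$. Let $B=1/c_0\ge2$.

{\it Case 1: $\beta<\infty$.} Here $\dn w+\beta w=0$ on $\Gamma$. Set
\[
\overline w=Bd+\frac{B'}R+\Psi,\qquad \Psi=e^{\sqrt L(d-c_0t)} .
\]
Then $\overline w\ge1$ where $t=0$ or $d=\frac12$. Taking first $B'$ and then $L$ large, we get
\begin{gather*}
\dn\overline w+\beta\overline w\ge\frac{\beta B'-CB}R+\Big(\beta-\frac{C\sqrt L}R\Big)\Psi\ge0\quad\text{on }\Gamma,\\
\overline w_t-\Delta\overline w\ge3-\frac{\mu B'}{3R}+\sqrt L\Big(2c_0-\frac{C\sqrt L}{R^2}\Big)\Psi\ge1 .
\end{gather*}
So $w\le\overline w$. On $\Gamma$ this gives $\beta^{-1}\dn\sigma=1-\sigma\le B'/R+e^{-c_0\sqrt L\,t}$.

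{\it Case 2: $\beta=\infty$.} Here $w=0$ on $\Gamma$. Let $\tau(t)=\int_0^tc_1^2R^{-2}\,ds$ and $\Psi=\operatorname{erf}(d/(2\sqrt\tau))$. Since $\Psi_d\ge0$ and $\Psi_\tau=\Psi_{dd}\le0$,
\[
(\partial_t-\Delta)\Psi=(d_t-\Delta d)\Psi_d+(\tau'-|\nabla d|^2)\Psi_{dd}\ge0 .
\]
Thus $w\le Bd+\Psi$, and $0\le\dn\sigma\le C(1+\tau^{-1/2})/R$. By \eqref{vol}, $\tau\ge cL^{-2}\min\{t,1\}$, so $\dn\sigma\le C(1+t^{-1/2})$.

In both cases \eqref{bint} follows from \eqref{grow} and $L\ge1/\delta$.
\end{proof}

For a function $h$ of $x$, let
\[
E_h=\frac1{|\Omega|}\int_\Gamma\big[h\,\dn\sigma+(1-\sigma)(\dn h-hV_n)\big],\qquad S_h=\frac1{|\Omega|}\int_\Gamma p\,\dn h .
\]
Then \eqref{meq} reads $m'=q(m)+E_1$. Since $|\Gamma|\le CR^2$ and $V_n\le CR$, we have $|E_1|\le Cb$. Put $k_\ast=\mu(m_+-m_-)\ge0$.

\begin{lem}\label{lmean}
On $[0,T]$ we have $m>m_-$, and hence $g\ge g_0:=\mu(m_--\ts)>0$. Let $\vartheta=1/(m-m_-)$, and let $\overline\vartheta$ solve $\overline\vartheta'=\mu-k_\ast\overline\vartheta$ with $\overline\vartheta(0)=\vartheta(0)$. Then
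\begin{gather}
|\vartheta(t)-\overline\vartheta(t)|\le C\int_0^te^{-k_\ast(t-s)}(1+s)^2b(s)\,ds\le C\sqrt\delta,\label{th}\\
\exp\int_s^tq'(m)\le C(1+s),\qquad 0\le s\le t\le T.\label{qp}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{d2} with $h=1$, $m(0)-m_-\ge(m_0-m_-)/2$. Since $q=-\mu(m-m_-)(m-m_+)$, we have $\vartheta'=\mu-k_\ast\vartheta-\vartheta^2E_1$ while $m>m_-$. Also $0<\overline\vartheta\le C(1+t)$. So \eqref{th} holds as long as $|\vartheta-\overline\vartheta|\le1$, and by continuity it holds on $[0,T]$. In particular $\vartheta$ stays finite, that is, $m>m_-$. Finally,
\[
q'(m)=k_\ast-2\mu/\vartheta\le-(\ln\vartheta)'+\vartheta|E_1| .
\]
As $1\le\vartheta\le C(1+t)$, this and \eqref{bint} give \eqref{qp}.
\end{proof}

\begin{lem}\label{lmom}
Let $t\le T$ and $\theta=L/R(t)$. If $h$ is harmonic near $\overline{G(t)}$, then
\begin{equation}\label{mom}
\Big|\fint_{G(t)}h-\fint_{\theta D}h\Big|+\Big|\int_{\partial G(t)}vh-g\int_{G(t)}h\Big|\le C\sqrt\delta\,e^{-t/(4K)}\sup_{G(t)}|\nabla h| .
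\end{equation}
\end{lem}
\begin{proof}
The left side vanishes for constant $h$. Returning to the variable $x$, we may take $h$ harmonic near $\overline{\Omega(t)}$, with $h(0)=0$ and $|\nabla h|\le1$ in $\Omega(t)$. For $s\le t$ we have $\Omega(s)\subset\Omega(t)$, and $|h|\le KR(s)$ in $\Omega(s)$. Put
\[
X(s)=\fint_{\Omega(s)}h,\qquad Y(s)=\fint_{\Omega(s)}(\sigma-m)h .
\]
Green's formula and \eqref{e1}--\eqref{e4} give
\begin{gather*}
\frac d{ds}\int_\Omega h=\int_\Gamma hV_n=\mu\int_\Omega(\sigma-\ts)h-|\Omega|S_h,\\
\frac d{ds}\int_\Omega(1-\sigma)h=\int_\Omega\sigma h-|\Omega|E_h .
\end{gather*}
Using \eqref{vol} and $m'=q(m)+E_1$, we obtain the closed system
\begin{equation}\label{XY}
X'=\mu Y-S_h,\qquad Y'=q'(m)Y+E_h-E_1X-(1-m)S_h .
\end{equation}

By \eqref{low}, $|p|\le CR^{1/2}$ on $\Gamma$, so $|S_h|\le CR^{-1/2}$. Hence $|E_h|+|E_1X|+|S_h|\le CRb$. By \eqref{d2}, $|Y(0)|\le C\delta L$. Now \eqref{qp}, \eqref{grow} and \eqref{bint} yield, for $s\le t$,
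\[
|Y(s)|\le C\delta L+C\int_0^s(1+\tau)R(\tau)b(\tau)\,d\tau\le C\sqrt\delta\,e^{-s/(4K)}R(s).
\]
The last bound also holds for $|S_h(s)|$, and hence for $|X'(s)|$. Integrating and using \eqref{grow} again,
\[
|X(t)-X(0)|+|X'(t)|\le C\sqrt\delta\,e^{-t/(4K)}R(t).
\]
Since $X'=|\Omega|^{-1}\int_\Gamma hV_n-gX$, this is \eqref{mom} after rescaling.
\end{proof}

\section{The Limiting Shapes}

Let $\mathcal G(K)$ be the class of domains $G=\{|y|<\rho(y/|y|)\}$ of volume $4\pi/3$ with $\rho\ge1/K$ and $\|\rho\|_{1+\nu}\le K$. We show that the moments found in Lemma \ref{lmom} force bounds on the shape which do not depend on $K$.

\begin{lem}\label{lobs}
Let $D$ be as in \eqref{d1}, and let $0<\theta\le\theta_1<1$. Suppose that $G\in\mathcal G(K)$ for some $K$, that $\theta D\subset G$, and that $\fint_Gh=\fint_{\theta D}h$ for all harmonic polynomials $h$. Then $G\in\mathcal G(K')$, where $K'$ depends only on $A$ and $\theta_1$.
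\end{lem}
\begin{proof}
There is $r_0=r_0(A)>0$ such that $B_{r_0}\subset D$, $D$ is a union of balls of radius $r_0$, and $(y-\xi)\cdot\bn>0$ on $\partial D$ for $|\xi|\le r_0$.

{\it Step 1: an obstacle problem.} Let $U\in C^1(\mathbb R^3)$ be the Newtonian potential with
\[
\Delta U=\chi_G-\theta^{-3}\chi_{\theta D}.
\]
By the moment condition, $U=0$ near infinity. The exterior of $\overline G$ is connected, so $U$ and $\nabla U$ vanish outside $G$. We use the classical dilation derivative $Z_\xi=2U-(y-\xi)\cdot\nabla U$. It is continuous, vanishes outside $G$, and satisfies
\begin{equation}\label{Z}
-\Delta Z_\xi=\theta^{-3}\,(y-\xi)\cdot\bn\;dS|_{\partial(\theta D)}\qquad\text{in }G .
\end{equation}
Hence $Z_\xi\ge0$ for $|\xi|\le\theta r_0$. Since $\partial(\theta D)$ meets $G$, we have $Z_0>0$ in $G$. So $U/|y|^2$ decreases strictly along rays in $G$, and $U>0$ in $G\setminus\{0\}$. Thus
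\[
U\ge0,\qquad \Delta U=\chi_{\{U>0\}}-\theta^{-3}\chi_{\theta D}.
\]

{\it Step 2: comparison with balls.} Let $U_1,U_2$ be compactly supported solutions of this problem for two sets $D_1\subset D_2$. Then $U_1-U_2$ is subharmonic where it is positive, so $U_1\le U_2$. For a ball $B_r(z)$ in place of $D$, the radial solution has positivity set $B_r(\theta z)$. It follows that
\begin{equation}\label{incl}
B_{r_0}\subset G\subset B_A,\qquad \dist(\theta D,\partial G)\ge(1-\theta_1)r_0 .
\end{equation}

{\it Step 3: an exterior cone.} We claim that there is $r_1=r_1(A)\in(0,r_0/2)$ such that $Z_\xi\ge0$ outside $B_{r_0/2}$ for $|\xi|\le r_1$. For $\theta\ge r_0/(4A)$ this follows from Step 1.

For smaller $\theta$, the measure in \eqref{Z} with $\xi=0$ has mass $3|D|=4\pi$ and support in $\overline B_{r_0/4}$. Comparison with its Green potential in $B_{r_0}$ gives $Z_0\ge c(A)$ on $\partial B_{r_0/2}$. On that sphere $|\nabla U|\le C(A)$, so $Z_\xi=Z_0+\xi\cdot\nabla U\ge0$ there for small $|\xi|$. The claim follows from the maximum principle in $G\setminus\overline B_{r_0/2}$.

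Let $y\in\partial G$ and $|\xi|\le r_1$. The ray $\{y+s(y-\xi):s\ge0\}$ avoids $B_{r_0/2}$. Along it $U/|\cdot-\,\xi|^2$ is nonnegative, nonincreasing and initially zero. So $U$ vanishes on a cone with vertex $y$ whose opening depends only on $A$, and $y\cdot\bn\ge r_1$. By \eqref{incl}, Theorem \ref{tcaf} applies in $B_{(1-\theta_1)r_0}(y)$. Together with $y\cdot\bn\ge r_1$ and \eqref{incl}, it gives the required bound on $\rho$.
\end{proof}

The next lemma covers the case $\theta\to0$. It is a quantitative form of Kuran's argument \cite{Ku}; compare \cite{CFLZ}.

\begin{lem}\label{lkur}
Let $G\in\mathcal G(K)$ and $\eta>0$. If $|\fint_Gh-h(0)|\le\eta\sup_G|\nabla h|$ for all $h$ harmonic near $\overline G$, then $\|\rho-1\|_{L^1(S^2)}\le C_K\eta^{1/4}$.
\end{lem}
\begin{proof}
We may assume $s=\eta^{1/4}\le1$. Let $\rho$ attain its minimum at $\omega_0$, and put $z=(\rho(\omega_0)+s)\omega_0$. Then $\dist(z,G)\ge cs$. The function $h(y)=(|y|^2-|z|^2)/|y-z|^3$ is harmonic for $y\ne z$, and $|\nabla h|\le Cs^{-3}$ in $G$. It is negative exactly in $B_{|z|}$, so
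\[
\int_Gh\ge\int_{B_{|z|}}h=-\tfrac{4\pi}3|z|^2 .
\]
As $h(0)=-1/|z|$, the hypothesis gives $|z|^{-1}-|z|^2\le Cs$. Hence $\rho\ge1-Cs$. Since $\fint\rho^3=1$, we have $\fint\rho\le1$, and so $\fint|\rho-1|\le2\fint(1-\rho)_+\le Cs$.
\end{proof}

\section{Growth for $\mu\ge\mu_c$}

We now close the a priori hypothesis. Fix $\mu\ge\mu_c$, $A$ and $m_0$. Let $\psi_G$ solve $-\Delta\psi_G=1$ in $G$ with $\psi_G=0$ on $\partial G$. Hopf's lemma holds in $C^{1+\nu}$ domains \cite{Wi}, and $\mathcal G(K)$ is compact in $C^{1+\nu/2}$. So for each $K$ there is $K^\sharp>K$ with
\begin{equation}\label{sharp}
g_0|\nabla\psi_G|\ge2/K^\sharp\quad\text{on }\partial G,\qquad\text{for all }G\in\mathcal G(K).
\end{equation}

\begin{lem}\label{lcomp}
Fix $K$. Consider solutions with data satisfying \eqref{d1}--\eqref{d2} for $\delta=\delta_j\to0$, and suppose they satisfy $(\mathrm H_K)$ on $[0,t_j]$. Along a subsequence, $G_j(t_j)$ converges in $C^{1+\nu}$ to a domain $G$, and the following hold.

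{\rm(i)} If $G\in\mathcal G(K')$ and $(K')^\sharp\le K$, then all four inequalities in $(\mathrm H_K)$ are strict at $t_j$ for large $j$.

{\rm(ii)} If $t_j\ge t_\ast>0$, then $G\in\mathcal G(K_\ast)$, where $K_\ast$ depends on $t_\ast$ but not on $K$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lsch} with $k=1$; here $M\le A+1$. Along a subsequence, at the times $t_j$, $\rho_j$ converges in $C^{1+\nu}$ and $v_j$ converges uniformly to some $v_\infty$. We may also assume $g_j\to g_\infty\ge g_0$, $\theta_j\to\theta$, and $D_j\to D$ in $C^3$. Interpolation gives
\[
\varepsilon_j\|\rho_j\|_{3+\nu}\le C\varepsilon_j^{(\alpha-\nu)/2}\to0 .
\]

For harmonic polynomials $h$ we have $\int_Gh=\int_{\partial G}|\nabla\psi_G|h$. By \eqref{mom}, the density $v_\infty-g_\infty|\nabla\psi_G|$ on $\partial G$ is therefore orthogonal to all of them. Its single layer potential vanishes outside $\overline G$, hence on $\partial G$, and hence in $G$. So $v_\infty=g_\infty|\nabla\psi_G|$, and (i) follows from \eqref{sharp}.

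In case (ii), Lemma \ref{lmean} gives $\theta\le\theta_1:=e^{-g_0t_\ast/3}$. If $\theta>0$, then \eqref{mom} shows that Lemma \ref{lobs} applies. If $\theta=0$, we use the following consequence of \eqref{mom}:
\begin{equation}\label{mv}
\Big|\fint_{G(t)}h-h(0)\Big|\le\Big(C\sqrt\delta\,e^{-t/(4K)}+\frac{AL}{R(t)}\Big)\sup_{G(t)}|\nabla h| .
\end{equation}
By Lemma \ref{lkur}, $G$ is then the unit ball.
\end{proof}

\begin{lem}\label{lboot}
There are $K$ and $\delta>0$ such that every solution with data \eqref{d1}--\eqref{d2} exists and satisfies $(\mathrm H_K)$ for all $t\ge0$.
\end{lem}
\begin{proof}
Choose $K_0=K_0(A)$ such that, for every $\rho_0$ as in \eqref{d1}, the bound $\|\rho-\rho_0\|_{1+\nu}\le1/(2A)$ implies $\rho\ge1/K_0$ and $\|\rho\|_{1+\nu}\le K_0$. Let $K_1=K_0^\sharp$.

{\it Step 1: the initial time.} Write $\Pi(\cdot,0)=g(0)\psi_D+\Pi_1+\Pi_2$, where $\Pi_1$ is harmonic with boundary values $\varepsilon\kappa$. Then $\|\Pi_1\|_1\le C\delta^3$. The function $\Pi_2$ vanishes on $\partial D$ and solves $-\Delta\Pi_2=\mu(\Sigma-m(0))$. So $\dn\Pi_2$ is bounded in $C^\alpha$. By \eqref{d2} and Green's formula, its $L^1$ norm is at most $C\delta$. Thus $v(\cdot,0)-g(0)|\nabla\psi_D|\to0$ uniformly as $\delta\to0$. For each $K\ge K_1$, it follows that $(\mathrm H_K)$ holds strictly at $t=0$ if $\delta$ is small.

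The quantities in $(\mathrm H_K)$ are continuous in $t$. So if $(\mathrm H_K)$ fails during the life of the solution, there is a first time at which one of its inequalities ceases to be strict. We call it the exit time.

{\it Step 2: short times.} While $(\mathrm H_{K_1})$ holds, \eqref{low} and Lemma \ref{lsch} give $\|\rho(t)-\rho_0\|_0\le Ct$ and $\|\rho(t)\|_{1+\alpha}\le C$. By interpolation there is $t_\ast>0$, independent of $\delta$, such that $G(t)\in\mathcal G(K_0)$ as long as $t\le t_\ast$. Apply Lemma \ref{lcomp}(i) with the exit times as $t_j$. It shows that for small $\delta$ there is no exit time for $(\mathrm H_{K_1})$ in $[0,t_\ast]$.

{\it Step 3: all times.} Let $K_\ast$ correspond to $t_\ast$ in Lemma \ref{lcomp}(ii), and put $K=\max\{K_1,K_\ast^\sharp\}$. Suppose there are exit times $t_j$ for $(\mathrm H_K)$ with $\delta_j\to0$. Along a subsequence, either $t_j\le t_\ast$ and the limit domain lies in $\mathcal G(K_0)$, or $t_j\ge t_\ast$ and it lies in $\mathcal G(K_\ast)$. Both cases contradict Lemma \ref{lcomp}(i). So for small $\delta$, $(\mathrm H_K)$ holds on the maximal interval of existence $[0,T_{\max})$.

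{\it Step 4: continuation.} Suppose $T_{\max}<\infty$. By \eqref{vol}, $R$ is bounded, so $\varepsilon$ is bounded below. Lemma \ref{lsch} with $k=1$ then bounds $\|\rho\|_{3+\alpha}$. Since $\rho_t$ is bounded, $\nabla\rho$ is H\"older continuous in $t$ with exponent $2/3$.

Map $\Omega(t)$ radially onto a fixed ball. The parabolic $W^{2,1}_l$ estimates \cite[Chapter IV]{LSU}, with $l$ large, bound $\|\sigma\|_{1+\alpha}$ up to $T_{\max}$. Lemma \ref{lsch} with $k=2$ now bounds $\|\rho\|_{4+\alpha}$. By Theorem \ref{tloc} the solution extends beyond $T_{\max}$, a contradiction.
\end{proof}

We are ready for the main theorem.

\begin{thm}\label{tmain}
Let $0<\ts<1$, $0<\beta\le\infty$ and $\mu\ge\mu_c$. For every $A\ge1$ and $m_0\in(m_-,1]$ there is $\delta>0$ with the following property. If the data are as in Theorem \ref{tloc} and satisfy \eqref{d1}--\eqref{d2}, then \eqref{e1}--\eqref{e4} has a unique global classical solution. It has the form $\Omega(t)=\{|x|<R(t)\rho(x/|x|,t)\}$, and:

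{\rm(i)} $cR(t)\le V_n\le CR(t)$ on $\Gamma(t)$, and $\|\rho(\cdot,t)-1\|_{C^1(S^2)}\le Ce^{-ct}$.

{\rm(ii)} With $\lambda$ given by \eqref{lam}, there is $C_\infty\in(0,\infty)$ such that, as $t\to\infty$,
\[
|\Omega(t)|\sim C_\infty e^{\lambda t}\quad\text{if }\mu>\mu_c,\qquad |\Omega(t)|\sim C_\infty te^{\lambda t}\quad\text{if }\mu=\mu_c .
\]

{\rm(iii)} $\sup_{x\in\Omega(t)}\big|\sigma(x,t)-(|x|/R(t))^{3/\lambda}\big|\to0$ as $t\to\infty$.
\end{thm}
\begin{proof}
Global existence and the bounds on $V_n$ follow from Lemma \ref{lboot} and \eqref{low}. By \eqref{mv}, \eqref{grow} and Lemma \ref{lkur}, $\|\rho-1\|_{L^1}\le Ce^{-ct}$. Interpolation with the bound on $\|\rho\|_{1+\alpha}$ from Lemma \ref{lsch} gives (i).

If $\mu>\mu_c$, then $k_\ast>0$. By \eqref{th} and \eqref{bint}, $\vartheta\to\mu/k_\ast$ exponentially, so $g=\lambda+O(e^{-ct})$. If $\mu=\mu_c$, then $\vartheta=\mu t+O(1)$, so $g=\lambda+1/t+O(t^{-2})$. Now (ii) follows from \eqref{vol}.

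For (iii), let $l=3/\lambda$, $0<\eta<1$ and $W=(|y|^2+\eta^2)^{l/2}$. As $t\to\infty$, uniformly in $G(t)$,
\[
-R^{-2}\Delta W+W-\tfrac g3\,y\cdot\nabla W=\eta^2(|y|^2+\eta^2)^{l/2-1}+o(1)=O(\eta^{\min\{l,2\}})+o(1).
\]
On $\partial G(t)$ we have $\Sigma-W=O(\eta^2)+o(1)$, by (i) and Lemma \ref{lbar}. The function $\Sigma$ solves \eqref{Sig} in $G(t)$, so the maximum principle gives
\[
\limsup_{t\to\infty}\ \sup_{G(t)}|\Sigma-W|\le C\eta^{\min\{l,2\}} .
\]
Let $\eta\to0$.
\end{proof}

Combining this with Sections 3 and 4 identifies the threshold.

\begin{thm}\label{tequiv}
For $0<\ts<1$ and $0<\beta\le\infty$, the following are equivalent:

{\rm(a)} $\mu<(1-\sqrt{\ts})^{-2}$;

{\rm(b)} every radial solution has bounded radius;

{\rm(c)} there is no global solution, of any shape, with $V_n\ge0$ and $\ell(t)\to0$.

\noindent If $\beta\le\beta_0(\ts)$, they are also equivalent to

{\rm(d)} every radial solution converges to the stationary solution.
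\end{thm}
\begin{proof}
By Theorems \ref{tbd}, \ref{tthin} and \ref{tglob}, (a) implies the other statements. If (a) fails, apply Theorem \ref{tmain} to a large ball with $\sigma_0\equiv1$. The resulting solution is radial by uniqueness, and it violates (b), (c) and (d).
\end{proof}

\begin{rem}
By Theorem \ref{tstar}, the interval $\mu_c\le\mu<\mu^\ast$ is nonempty for small $\beta$. In this range two outcomes coexist, and both persist under non-radial perturbations. Tumors near the stationary one return to it \cite{HZH3}, while those of Theorem \ref{tmain} grow exponentially. For $\mu<\mu_c$, we make no claim about non-radial solutions that stay thin or whose boundary partly recedes.
\end{rem}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BF} B. Bazaliy and A. Friedman, Global existence and asymptotic stability for an elliptic-parabolic free boundary problem: an application to a model of tumor growth, Indiana Univ. Math. J. 52 (2003), 1265--1304.
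\bibitem{BC} H. M. Byrne and M. A. J. Chaplain, Growth of nonnecrotic tumors in the presence and absence of inhibitors, Math. Biosci. 130 (1995), 151--181.
\bibitem{Ca} L. A. Caffarelli, The obstacle problem revisited, J. Fourier Anal. Appl. 4 (1998), 383--402.
\bibitem{CF} X. Chen and A. Friedman, A free boundary problem for an elliptic-hyperbolic system: an application to tumor growth, SIAM J. Math. Anal. 35 (2003), 974--986.
\bibitem{CCS} C. H. A. Cheng, D. Coutand and S. Shkoller, Global existence and decay for solutions of the Hele-Shaw flow with injection, Interfaces Free Bound. 16 (2014), 297--338.
\bibitem{CJK} S. Choi, D. Jerison and I. Kim, Regularity for the one-phase Hele-Shaw problem from a Lipschitz initial surface, Amer. J. Math. 129 (2007), 527--582.
\bibitem{CE} S. Cui and J. Escher, Asymptotic behaviour of solutions of a multidimensional moving boundary problem modeling tumor growth, Comm. Partial Differential Equations 33 (2008), 636--655.
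\bibitem{CFLZ} G. Cupini, N. Fusco, E. Lanconelli and X. Zhong, A sharp stability result for the Gauss mean value formula, Adv. Math. 364 (2020).
\bibitem{DPSV} S. Dipierro, E. Proietti Lippi, C. Sportelli and E. Valdinoci, A free boundary analysis of tumor invasion driven by angiogenesis, arXiv:2607.05610.
\bibitem{FN} P. T. Flynn and H. Q. Nguyen, The vanishing surface tension limit of the Muskat problem, Comm. Math. Phys. 382 (2021), 1205--1241.
\bibitem{FH1} A. Friedman and B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, Arch. Ration. Mech. Anal. 180 (2006), 293--330.
\bibitem{FH2} A. Friedman and B. Hu, Asymptotic stability for a free boundary problem arising in a tumor model, J. Differential Equations 227 (2006), 598--639.
\bibitem{FL} A. Friedman and K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015), 7636--7661.
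\bibitem{FR} A. Friedman and F. Reitich, Analysis of a mathematical model for the growth of tumors, J. Math. Biol. 38 (1999), 262--284.
\bibitem{GT} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem{Ho} L. H\"ormander, The boundary problems of physical geodesy, Arch. Ration. Mech. Anal. 62 (1976), 1--52.
\bibitem{HZH2} Y. Huang, Z. Zhang and B. Hu, Bifurcation from stability to instability for a free boundary tumor model with angiogenesis, Discrete Contin. Dyn. Syst. 39 (2019), 2473--2510.
\bibitem{HZH3} Y. Huang, Z. Zhang and B. Hu, Asymptotic stability for a free boundary tumor model with angiogenesis, J. Differential Equations 270 (2021), 961--993; arXiv:2007.07030.
\bibitem{JKT} M. Jacobs, I. Kim and J. Tong, Tumor growth with nutrients: regularity and stability, Comm. Amer. Math. Soc. 3 (2023), 166--208.
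\bibitem{Ku} \"U. Kuran, On the mean-value property of harmonic functions, Bull. London Math. Soc. 4 (1972), 311--312.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, {\it Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{Li} Z. Liang, Global well-posedness for the Hele-Shaw problem with point injection, arXiv:2605.11251.
\bibitem{Ri} S. Richardson, Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel, J. Fluid Mech. 56 (1972), 609--618.
\bibitem{Wi} K.-O. Widman, Inequalities for the Green function and boundary continuity of the gradient of solutions of elliptic differential equations, Math. Scand. 21 (1967), 17--37.
\end{thebibliography}

\end{document}
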